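\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Koro}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newcommand{\Hom}{{\rm Hom}}\newcommand{\End}{{\rm End}}
\newcommand{\DM}{{\rm DM}}\newcommand{\DMe}{{\rm DM}^{\rm eff}}
\newcommand{\gm}{_{\rm gm}}\newcommand{\NS}{{\rm NS}}
\newcommand{\kgl}{{\rm kgl}}\newcommand{\KGL}{{\rm KGL}}\newcommand{\MZ}{{\rm M}\mathbb{Z}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cS}{\mathscr{S}}\newcommand{\cT}{\mathscr{T}}
\newcommand{\cU}{\mathscr{U}}\newcommand{\cN}{\mathscr{N}}
\newcommand{\fd}{{\rm findim}}

\begin{document}

\begin{center}
{\Large\bf Bounded $t$-structures, Cauchy sequences, and motives with integral coefficients}
\end{center}
\begin{center}
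Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Voevodsky proved that effective geometric motives with integral coefficients admit no ``reasonable'' $t$-structure if the ground field has a conic without rational points. His theorem says nothing about algebraically closed fields. As Antieau, Gepner and Heller pointed out, it also leaves room for other bounded $t$-structures, even over $\mathbb{Q}$.

We show that over every perfect field, integral geometric motives admit no bounded $t$-structure compatible with the Tate twist, and geometric motives with coefficients in $\Fp$ admit no bounded $t$-structure at all. Over number fields, $p$-adic fields and many other fields, the same unconditional statement holds for effective integral motives. The method is to show that a bounded $t$-structure makes certain Cauchy sequences stop. It adapts the obstruction of Biswas, Chen, Manali Rahul, Parker and Zheng to categories without a generator.
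\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Let $k$ be a perfect field. For a commutative ring $R$, we write $\DMe\gm(k;R)\subseteq\DM\gm(k;R)$ for Voevodsky's triangulated categories of effective and of all geometric motives. For $R=\mathbb{Q}$, these categories are conjectured to carry a bounded $t$-structure, with $t$-exact Tate twist, whose heart is the abelian category of mixed motives. It is natural to ask \emph{whether anything similar exists with integral or finite coefficients}.

Voevodsky calls a $t$-structure \emph{reasonable} if it is compatible with the Tate twist and the motives of smooth affine schemes, with and without compact support, have cohomology in prescribed degrees. He proved the following.

\begin{Theo}{\rm\cite[Proposition 4.3.8]{V1}}\label{Voe}
If some conic over $k$ has no rational point, then $\DMe\gm(k;\Z)$ has no reasonable $t$-structure.
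\end{Theo}

Two questions remain. The first concerns fields such as $\mathbb{C}$ and $\mathbb{F}_q$, over which every conic has a point. One can get a quick contradiction by also demanding a conservative realization functor, since \'etale realization kills the cone of the map $\Z/p\to\Z/p(1)$ given by a primitive $p$-th root of unity. This says nothing about the existence of the $t$-structure itself. The second question was raised by Antieau, Gepner and Heller in the introduction of \cite{AGH}: even for $k=\mathbb{Q}$, there might be bounded $t$-structures that lack some of the expected properties.

\subsection{Our main results on bounded $t$-structures and motives}

In the following statement, the Klein four-group counts as dihedral.

\begin{Theo}\label{Main}
Let $k$ be a perfect field.

$(a)$ Neither $\DMe\gm(k;\Z)$ nor $\DM\gm(k;\Z)$ has a bounded $t$-structure whose aisle is stable under $M\mapsto M(1)[1]$. In particular, neither has a bounded $t$-structure for which the Tate twist is $t$-exact.

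$(b)$ For every prime $p$, neither $\DMe\gm(k;\Fp)$ nor $\DM\gm(k;\Fp)$ has a bounded $t$-structure.

$(c)$ Suppose that the group of some finite Galois extension of $k$ has a Sylow subgroup which is neither cyclic nor a dihedral $2$-group. Then $\DMe\gm(k;\Z)$ has no bounded $t$-structure.
\end{Theo}

Thus, for bounded $t$-structures, part $(a)$ removes from Theorem \ref{Voe} both the hypothesis on $k$ and the conditions on affine schemes.

Our starting point is the work of Biswas, Chen, Manali Rahul, Parker and Zheng \cite{BCMPZ}, which generalizes Neeman's theorem on perfect complexes \cite{Nee}; see \cite{CCZ,Kos} for related recent results. They observed that the truncations of a Cauchy sequence are eventually constant. They deduced that a category with a bounded $t$-structure equals its completion, provided that its opposite has finite finitistic dimension \cite[Theorems 1.5 and 3.5]{BCMPZ}.

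That theorem does not apply to motives. Its hypotheses force a classical generator \cite[Lemma 4.1(2)]{BCMPZ}, and there is none, because $\Hom(R(n),M(X)[j])=0$ for $n>\dim X$. We therefore measure finitistic dimension one object at a time.

\begin{Def}\label{fd}
Let $\cT$ be a compactly generated triangulated category, let $G\in\cT$ be compact, and let $M\in\cT$. The \emph{finitistic dimension of $M$ relative to $G$}, written $\fd(M,G)$, is the least $d\in\mathbb{N}\cup\{\infty\}$ such that every compact object $C$ satisfies
$$\Hom(C,G[j])=0\ \text{ for all } j<0\quad\Longrightarrow\quad \Hom(C,M[j])=0\ \text{ for all } j<-d.$$
\end{Def}

If the compact objects have a bounded $t$-structure, then the limit of a Cauchy sequence built from $G$ is compact as soon as this dimension is finite (Theorem \ref{Limit}). For $(b)$ and $(c)$ we find non-compact limits, using isogenies of elliptic curves and Artin motives respectively.

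For $(a)$ we deform motives to modules over effective algebraic $K$-theory, and run the argument in the formal neighbourhood of the locus where the Bott element vanishes (Theorem \ref{Tower}). The outcome is that varieties with the same $K$-motive would have the same class in the Grothendieck group of Chow motives, modulo Tate twists. A Severi--Brauer scheme over a product of two elliptic curves violates this.

\subsection{Consequences of our main result}

\begin{Koro}\label{Cor}
Let $k$ be a number field, a finite extension of $\mathbb{Q}_p$, or the function field of a complex variety of positive dimension. Then $\DMe\gm(k;\Z)$ has no bounded $t$-structure. In particular, it is not the bounded derived category of any abelian category, and it has no Bridgeland stability condition.
\end{Koro}

Indeed, Kummer theory gives $k(\zeta_3)$ an extension with group $(\Z/3)^2$, so Theorem \ref{Main}$(c)$ applies. The corollary answers the question of Antieau, Gepner and Heller for $k=\mathbb{Q}$.

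Our methods say nothing about rational coefficients. With integral coefficients, we do not settle the following questions on $t$-structures that ignore the Tate twist.

\smallskip
{\bf Question 1.} Can $\DM\gm(k;\Z)$ have a bounded $t$-structure?

{\bf Question 2.} Can $\DMe\gm(k;\Z)$ have one when $k$ is $\mathbb{C}$, $\mathbb{R}$ or a finite field?

\subsection{Outline of the contents}

Section \ref{S2} collects the facts about motives that we use. Section \ref{S3} proves the two general theorems on Cauchy sequences. Theorem \ref{Main}$(a)$ is proved in Section \ref{S4}, and parts $(b)$ and $(c)$ in Section \ref{S5}.

\section{Preliminaries}\label{S2}

\subsection{General notation and facts}

We index $t$-structures $(\cS^{\leqslant0},\cS^{\geqslant0})$ cohomologically, and call $\cS^{\leqslant 0}$ the \emph{aisle}. If $\cS$ has a bounded $t$-structure, then $\Hom(C,C'[j])=0$ for $C,C'\in\cS$ and $j\ll0$, and $\cS$ is idempotent complete \cite{LC}.

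For an object $G$, let $\langle G\rangle^{(-\infty,-n]}$ be the smallest full subcategory that contains $G[n]$ and is closed under extensions, direct summands and positive shifts. A sequence $M_0\to M_1\to\cdots$ is \emph{$G$-Cauchy} if, for each $n$, all but finitely many of its cones lie in $\langle G\rangle^{(-\infty,-n]}$.

Throughout, $k$ is a perfect field and $e$ is its exponential characteristic.

\subsection{Motives and birational sheaves}

Let $\DMe(k;R)$ and $\DM(k;R)$ be the big categories of motives \cite{CD}. They are compactly generated by the motives $M(X)$, respectively $M(X)(n)$ with $n\in\Z$, of smooth $k$-schemes $X$. Their compact objects form $\DMe\gm(k;R)$ and $\DM\gm(k;R)$. We use four standard facts.

\smallskip
(M1) The functor $\DMe(k;R)\to\DM(k;R)$ is fully faithful and preserves coproducts \cite{V2}.

(M2) For a finite extension $\pi:{\rm Spec}\,k'\to{\rm Spec}\,k$, the functors $\pi^*$ and $\pi_*$ preserve coproducts and compact objects, and each $M$ is a direct summand of $\pi^*\pi_*M$ \cite{CD}.

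(M3) For an elliptic curve $E$, we have $M(E)\simeq\Z\oplus E\oplus\Z(1)[2]$, where the middle term is the sheaf with transfers represented by $E$ \cite[Theorem 3.4.2]{V1}.

(M4) The split Grothendieck group of Chow motives with coefficients in $\Z[1/e]$ maps isomorphically onto $K_0(\DM\gm(k;\Z[1/e]))$ \cite{Bo1,Bo2}.

\smallskip
A presheaf with transfers $F$ is \emph{birational} if $F(X)\to F(U)$ is bijective for every dense open $U$ in a smooth scheme $X$. Abelian varieties are examples, and so are the sheaves $\Z_{\rm tr}(Y)$ with $Y$ finite \'etale over $k$. Presheaf kernels and cokernels preserve this property. Birational presheaves are homotopy invariant Nisnevich sheaves without higher Nisnevich cohomology \cite{KS}. So, for a bounded above complex $F^\bullet$ of birational sheaves,
\begin{equation}\label{bir}
\Hom(M(X),F^\bullet[j])=H^j(F^\bullet(X)).
\end{equation}

\begin{Lem}\label{Bir}
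$(1)$ For $C\in\DMe\gm(k;R)$, there is an integer $n$ such that $\Hom(C,F[j])=0$ for all birational sheaves $F$ and all $|j|>n$.

$(2)$ Let $\cdots\to P^{-1}\to P^0\to F\to0$ be an exact sequence of birational sheaves. Then $F$ is the homotopy colimit of the brutal truncations $\sigma^{\geqslant-n}P^\bullet$. If a sheaf $N$ satisfies $\Hom(P^i,N[j])=0$ for all $i$ and all $j\neq0$, then $\Hom(F,N[j])=H^j(\Hom(P^\bullet,N))$.
\end{Lem}

\begin{proof}
The objects satisfying $(1)$ form a thick subcategory, which contains every $M(X)$ by \eqref{bir}. In $(2)$, the complex $P^\bullet$ is the union of its brutal truncations. The groups $\Hom(\sigma^{\geqslant-n}P^\bullet,N[j])$ stabilize at $H^j(\Hom(P^\bullet,N))$ for $n>j$, so the Milnor sequence gives the formula.
\end{proof}

\subsection{Modules over effective $K$-theory}\label{Kth}

Here and in Section \ref{S4}, we invert $e$ in all motivic spectra. Let $\KGL$ be the algebraic $K$-theory spectrum and $\kgl$ its effective cover. The zero slices of the sphere, of $\KGL$ and of $\kgl$ all equal the motivic cohomology spectrum $\MZ$ \cite{Lev}. There are maps of $\mathbb{E}_\infty$-rings $\KGL\leftarrow\kgl\to\MZ$ \cite{NSO,GRSO}. The Bott element $b$ gives $\KGL=\kgl[b^{-1}]$ and a triangle of $\kgl$-modules
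\begin{equation}\label{Bott}
\kgl(1)[2]\xrightarrow{\ b\ }\kgl\longrightarrow\MZ\longrightarrow\kgl(1)[3].
\end{equation}
The category of $\MZ$-modules is $\DM(k;\Z[1/e])$ \cite{RO,HKO}. Let $i^*=\MZ\otimes_{\kgl}-$, and let $i_*$ be its right adjoint, restriction of scalars. Both preserve compact objects; for $i_*$ this follows from \eqref{Bott}.

\begin{Lem}\label{Counit}
For each $\MZ$-module $M$, the fiber of the counit $i^*i_*M\to M$ is $M(1)[3]$.
\end{Lem}

\begin{proof}
The fiber is $I\otimes_{\MZ}M$, where the bimodule $I$ is the fiber of $\MZ\otimes_{\kgl}\MZ\to\MZ$. By \eqref{Bott}, the spectrum underlying $I(-1)[-3]$ is $\MZ$, which is a zero slice. The zero slices form a symmetric monoidal localization of the effective spectra, with unit $\MZ$. Hence an $\MZ$-bimodule structure on a zero slice is unique, and $I\simeq\MZ(1)[3]$ as a bimodule.
\end{proof}

For smooth projective $X$ and $Y$, the morphisms of $\KGL$-modules $\KGL\wedge X_+\to\KGL\wedge Y_+$ are given by $K_0(X\times Y)[1/e]$, and they compose as Fourier--Mukai kernels do \cite{Tab}. So these two modules are isomorphic whenever ${\rm Perf}(X)$ has a semiorthogonal decomposition whose pieces are Fourier--Mukai equivalent to the categories ${\rm Perf}(Y_j)$, where $Y=\bigsqcup_jY_j$.

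\section{Bounded $t$-structures and stable Cauchy sequences}\label{S3}

\subsection{Limits of finite finitistic dimension}

The first theorem is a local form of \cite[Theorem 1.5(a)]{BCMPZ}. The stabilization of truncations in its proof is taken from \cite[Theorem 3.5]{BCMPZ}.

\begin{Theo}\label{Limit}
Let $\cT$ be compactly generated, and suppose that its category $\cS$ of compact objects has a bounded $t$-structure. Let $G\in\cS$, and let $M$ be the homotopy colimit of a $G$-Cauchy sequence $(M_n)$ in $\cS$. If $\fd(M,G)<\infty$, then $M$ is compact.
\end{Theo}

\begin{proof}
Choose $c$ with $G\in\cS^{\geqslant-c}\cap\cS^{\leqslant c}$. Every $C\in\cS^{\leqslant-c}$ satisfies $\Hom(C,G[j])=0$ for $j<0$. Setting $a=c+\fd(M,G)+1$, we obtain
\begin{equation}\label{orth}
\Hom(\cS^{\leqslant-a},M)=0.
\end{equation}
After discarding finitely many terms, all cones of the sequence lie in $\cS^{\leqslant-a-1}$. Then the maps $\tau^{>-a}M_n\to\tau^{>-a}M_{n+1}$ are isomorphisms. Let $N\in\cS$ be the common value, with compatible maps $q_n:M_n\to N$.

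By \eqref{orth}, the canonical map $\iota_n:M_n\to M$ factors uniquely through $q_n$. By uniqueness, there is a single $s:N\to M$ with $sq_n=\iota_n$ for all $n$. There is also $r:M\to N$ with $r\iota_n=q_n$ for all $n$. Thus $sr$ acts as the identity on $\Hom(C,M)=\varinjlim\Hom(C,M_n)$ for each compact $C$. So $sr$ is an isomorphism, and $M$ is a direct summand of $N$.
\end{proof}

\subsection{Lifting truncations to a formal neighbourhood}

In the second theorem, one should think of $F$ as restriction to a divisor. We use the truncations on the divisor to approximate an object of its formal neighbourhood. The approximation stops because it stays orthogonal to a ball of the metric, as in \cite[Lemma 2.11]{BCMPZ}. The conclusion is a d\'evissage statement; compare \cite{BL}.

\begin{Theo}\label{Tower}
Let $F:\cU\to\cS$ be a triangle functor with right adjoint $F_*$. Suppose that $\cS$ has a bounded t-structure such that, for $M\in\cS^{\leqslant0}$, the fiber of the counit $FF_*M\to M$ lies in $\cS^{\leqslant-2}$. Let $\cN$ be the smallest strictly full triangulated subcategory of $\cU$ containing $F_*\cS$. Then $\cN$ is closed under direct summands in $\cU$.
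\end{Theo}

\begin{proof}
Let $N$ be a direct summand of $W\in\cN$. After a shift, $FN\in\cS^{\leqslant0}$. We construct a tower $N=N_0\leftarrow N_1\leftarrow\cdots$ with $FN_n\in\cS^{\leqslant-n}$.

Given $N_n$, put $Q_n=\tau^{\geqslant-n}FN_n$. Let $N_{n+1}$ be the fiber of the map $N_n\to F_*Q_n$ adjoint to the truncation map. That truncation map factors as $FN_n\to FF_*Q_n\to Q_n$, so the octahedral axiom gives a triangle
$$J_n[-1]\longrightarrow FN_{n+1}\longrightarrow\tau^{\leqslant-n-1}FN_n\longrightarrow J_n,$$
where $J_n$ is the fiber of the counit at $Q_n$. As $J_n\in\cS^{\leqslant-n-2}$, we get $FN_{n+1}\in\cS^{\leqslant-n-1}$.

Let $L_n$ be the cone of $N_n\to N$. It is an iterated extension of $F_*Q_0,\dots,F_*Q_{n-1}$, so $L_n\in\cN$. By adjunction,
\begin{equation}\label{adj}
\Hom(N_n,F_*B)=0\quad\text{for all } B\in\cS^{>-n}.
\end{equation}
The object $W$ is a finite extension of objects $F_*B$, and each $B$ is bounded below. Hence $\Hom(N_n,W)=0$ for large $n$. For such $n$ the map $N_n\to N$ vanishes, so $N_n$ is a direct summand of $L_n[-1]$. But $Q_j[-1]\in\cS^{>-n}$ for $j<n$, so \eqref{adj} gives $\Hom(N_n,L_n[-1])=0$. Therefore $N_n=0$ and $N\simeq L_n\in\cN$.
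\end{proof}

\section{Integral motives and the Tate twist}\label{S4}

Fix an odd prime $p\neq e$ and an algebraic closure $\bar k$ of $k$.

\subsection{Discriminant groups of Chow motives}

Let $P$ be a Chow motive over $k$ with coefficients in $\Z[1/e]$. Over $\bar k$, composition pairs $\Hom(\Z(j)[2j],P_{\bar k})$ with $\Hom(P_{\bar k},\Z(j)[2j])$. Let $N_j(P)$ and $N^j(P)$ be the quotients of these two groups by the kernels of the pairing. For $P=M(X)$, they are the groups of cycles of dimension $j$ and of codimension $j$ on $X_{\bar k}$ modulo numerical equivalence, with $e$ inverted. They are free of finite rank, so
$$D_j(P):={\rm Coker}\big(N_j(P)\to\Hom(N^j(P),\Z[1/e])\big)$$
is finite, and it vanishes for almost all $j$.

Write $\bigoplus_jD_j(P)$ as a sum of cyclic groups of prime power order, and let $\nu(P)$ be the number of summands of order exactly $p$. This number is additive in $P$ and is unchanged by $P\mapsto P(1)[2]$. By (M4), it defines a homomorphism
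\begin{equation}\label{nu}
\nu:K_0(\DM\gm(k;\Z[1/e]))\longrightarrow\Z\quad\text{with}\quad\nu(M(1)[2])=\nu(M).
\end{equation}

\subsection{Varieties with the same $K$-motive}

Discrepancies between integral Chow motives and $K$-motives were studied in \cite{BT}. We need one that is visible in the Grothendieck group, over every field.

\begin{Prop}\label{Example}
There are smooth projective $k$-schemes $X$ and $Y$ such that $\KGL\wedge X_+\simeq\KGL\wedge Y_+$ as $\KGL$-modules, $\nu(M(X))>0$ and $\nu(M(Y))=0$.
\end{Prop}

\begin{proof}
We work over $\bar k$ until the last paragraph. Choose non-isogenous elliptic curves $E_1,E_2$ and an isomorphism $\varphi:E_2[p]\to E_1[p]$. For $j\in\Z$, put
$$\Gamma_j=\{(j\varphi(x),x)\mid x\in E_2[p]\},\qquad C_j=(E_1\times E_2)/\Gamma_j.$$

{\it Step 1: the surfaces $C_j$.} The lattice $\NS(E_1\times E_2)=\Z^2$ is the unimodular hyperbolic plane. If $p\mid j$, then $C_j\simeq E_1\times E_2$, and all the groups $D_i(M(C_j))$ vanish.

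Suppose $p\nmid j$. A line bundle $L$ descends to $C_j$ if and only if $\Gamma_j$ is contained in $K(L)$ and is isotropic for the commutator pairing \cite[\S23]{Mum}. The first condition says that $L$ has bidegree $(px,py)$ with $x,y\in\Z$. The second then reads $ux+y\equiv0\pmod p$, where the integer $u$, prime to $p$, compares the two Weil pairings along $j\varphi$. Pullback to $E_1\times E_2$ multiplies intersection numbers by $p^2$. Hence
$$\NS(C_j)=\{(x,y)\in\Z^2\mid ux+y\equiv0 \bmod p\},\qquad (x,y)\cdot(x',y')=xy'+x'y.$$
This lattice has discriminant $-p^2$, and it contains $(1,-u)$, whose square $-2u$ is prime to $p$. So $D_1(M(C_j))\simeq\Z/p^2$. The groups $D_0$ and $D_2$ of a surface over $\bar k$ vanish. Thus $\nu(M(C_j))=0$ for every $j$.

\smallskip
{\it Step 2: the scheme $X$.} Put $B=E_2/E_2[p]$ and $J=\widehat{E}_1\times B\simeq E_1\times E_2$. The surface $C_j$ is an $E_1$-torsor over $B$. Its class is $j\gamma$ for a fixed $\gamma\in H^1(B,E_1)$ with $p\gamma=0$. There is a homomorphism $H^1(B,E_1)\to{\rm Br}(J)$ such that each torsor is Fourier--Mukai equivalent to $J$ twisted by the image of its class \cite{Cal,BB}. If $\alpha$ is the image of $\gamma$, then
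$${\rm Perf}(C_j)\simeq{\rm Perf}(J,j\alpha)\quad\text{for all } j.$$
We have $\alpha\neq0$. Otherwise $C_1$ and $J$ would be derived equivalent, although the Euler forms on their numerical Grothendieck groups have determinants $\pm p^2$ and $\pm1$. So $\alpha$ has order $p$.

Let $\sigma:X\to J$ be a Severi--Brauer scheme of class $\alpha$, with fibers $\mathbb{P}^{n-1}$. Then ${\rm Perf}(X)$ has a semiorthogonal decomposition into the categories ${\rm Perf}(J,j\alpha)$ for $0\leqslant j<n$ \cite{Ber}. Put $Y=C_0\sqcup\cdots\sqcup C_{n-1}$.

\smallskip
{\it Step 3: the group $D_1(M(X))$.} Since $\alpha$ has order $p$, the divisors on $X$ modulo numerical equivalence form the group $\sigma^*\NS(J)\oplus\Z\xi$, where $\xi$ has degree $p$ on a line in a fiber. Let $I\subseteq\NS(J)^\vee\oplus\Z$ be the image of the $1$-cycles in the dual group. By Tsen's theorem, every curve in $J$ lifts birationally to $X$. As $\NS(J)$ is unimodular, $I$ surjects onto $\NS(J)^\vee$.

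We claim that $I\cap(0\oplus\Z)=0\oplus p\Z$. A line in a fiber gives $(0,p)\in I$. Conversely, let $z$ be a $1$-cycle with $\sigma_*z$ numerically trivial. The Leray spectral sequence gives an exact sequence
$$H^2(J,\mu_p)\longrightarrow H^2(X,\mu_p)\longrightarrow\Z/p,$$
whose last map is the degree on a line. So the class of $\xi$ modulo $p$ is $\sigma^*a$ for some $a\in H^2(J,\mu_p)$. A numerically trivial divisor on an abelian surface lies in the divisible group ${\rm Pic}^0$, so it has class zero in $H^2(J,\mu_p)$. Therefore $\xi\cdot z\equiv a\cdot\sigma_*z\equiv0\pmod p$, proving the claim. It follows that $D_1(M(X))\simeq\Z/p$, and so $\nu(M(X))>0$.

\smallskip
Finally, $X$, $Y$ and the Fourier--Mukai kernels are defined over a finite extension $k'$ of $k$. Regard $X$ and $Y$ as $k$-schemes. Then $\KGL\wedge X_+\simeq\KGL\wedge Y_+$ by Section \ref{Kth}. Over $\bar k$ they become disjoint unions of Galois conjugates of the schemes above, so their invariants $\nu$ are multiplied by $[k':k]$.
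\end{proof}

\subsection{Proof of Theorem \ref{Main}$(a)$}

Suppose that one of the two categories has a bounded $t$-structure whose aisle is stable under $M\mapsto M(1)[1]$. Tensoring all morphism groups with $\Z[1/e]$ gives a triangulated category with a $t$-structure of the same kind. It is idempotent complete by \cite{LC}, so it is the category
$$\cS=\DMe\gm(k;\Z[1/e])\quad\text{or}\quad\cS=\DM\gm(k;\Z[1/e]).$$

Let $\cU$ consist of the compact $\kgl$-modules $N$ with $i^*N\in\cS$. By Lemma \ref{Counit}, $i_*\cS\subseteq\cU$. Moreover, for $M\in\cS^{\leqslant0}$ the fiber of the counit is $M(1)[3]\in\cS^{\leqslant-2}$. So Theorem \ref{Tower} applies to $i^*:\cU\to\cS$, and the triangulated subcategory $\cN$ generated by $i_*\cS$ is closed under direct summands. By Lemma \ref{Counit} and \eqref{nu},
$$\nu(i^*i_*M)=\nu(M)-\nu(M(1)[2])=0\quad\text{for } M\in\cS.$$
Hence $\nu(i^*N)=0$ for all $N\in\cN$.

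Now take $X$ and $Y$ from Proposition \ref{Example}. Since $\kgl\wedge X_+$ is compact and $\KGL=\kgl[b^{-1}]$, there are $m\geqslant0$ and a map of $\kgl$-modules
$$(\kgl\wedge X_+)(m)[2m]\longrightarrow\kgl\wedge Y_+$$
that becomes an isomorphism after inverting $b$. Its cone $N$ lies in $\cU$ and satisfies $N[b^{-1}]=0$. As $N$ is compact, some power $b^r$ acts on it as zero. So $N$ is a direct summand of the cone of $b^r$ on $N$. By \eqref{Bott}, that cone is an iterated extension of the objects $i_*\big((i^*N)(j)[2j]\big)$ for $0\leqslant j<r$, and so it lies in $\cN$. Thus $N\in\cN$, and
$$0=\nu(i^*N)=\nu(M(Y))-\nu(M(X))<0,$$
a contradiction. $\square$

\section{Motives of finite finitistic dimension}\label{S5}

\subsection{Elliptic curves and finite coefficients}

Let $p$ be any prime. We write $\rho^*$ for derived reduction of coefficients from $\Z$ to $\Fp$, and $\rho_*$ for its right adjoint.

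\begin{Lem}\label{Local}
There is an elliptic curve $E$ over $\bar k$ such that the ring $\End(E)/p$ is local.
\end{Lem}

\begin{proof}
If $p=e$, take $E$ supersingular. Otherwise, start from a curve $E_0$ with commutative endomorphism ring. If $\End(E_0)\otimes\Z_p$ is not local, then it is $\Z_p\times\Z_p$, acting coordinatewise on the Tate module $\Z_p^2$. Let $E$ be the isogenous curve with Tate module $\{(x,y)\mid x\equiv y\bmod p\}$. Then $\End(E)\otimes\Z_p$ is the stabilizer of this lattice in $\mathbb{Q}_p\times\mathbb{Q}_p$, which is a local ring.
\end{proof}

Choose such an $E$, an isogeny $f:E\to E'$ of degree $p$, and its dual $g:E'\to E$. Let $k'/k$ be a finite extension over which these data are defined and all geometric points of $E[p^2]$ and $E'[p^2]$ are rational. Over $k'$, consider the birational sheaves of $\Fp$-vector spaces
$$A=E/pE,\qquad A'=E'/pE',\qquad Q=E/gE',\qquad Q'=E'/fE.$$
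On smooth $k'$-schemes, the kernels of $f$, $g$ and $p$ are constant sheaves. By the choice of $k'$, we have $\ker g\subseteq fE$ and $\ker f\subseteq gE'$. Since $gf=p$ and $fg=p$, we obtain exact sequences
\begin{equation}\label{per}
0\to Q'\xrightarrow{\,g\,}A\to Q\to0,\qquad 0\to Q\xrightarrow{\,f\,}A'\to Q'\to0.
\end{equation}
They splice to a resolution $P^\bullet=(\cdots\to A\xrightarrow{f}A'\xrightarrow{g}A)$ of $Q$.

There is a triangle $E[p][1]\to\rho^*E\to A$, in which $E[p]$ is the constant sheaf of $p$-torsion points. So (M3) shows that $A$, and likewise $A'$, is compact in $\DMe(k';\Fp)$. The \emph{integral} motives $\rho_*Q$ and $\rho_*Q'$ are compact too, being cokernels of maps between $E$ and $E'$ with finite constant kernel.

\begin{Lem}\label{Noncompact}
The object $Q$ is not compact in $\DMe(k';\Fp)$.
\end{Lem}

\begin{proof}
Let $N$ be the quotient of $Q$ by the image of the subpresheaf $X\mapsto E(\pi_0X)$ of constant maps, where $\pi_0X$ is the finite \'etale scheme of components of $X$. Then $N$ is birational, and it vanishes on ${\rm Spec}\,k'$ and on $\mathbb{P}^1$. By (M3), \eqref{bir} and the triangle above, $\Hom(A,N[j])$ and $\Hom(A',N[j])$ vanish for $j\neq0$. For $j=0$ they are
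$$N(E)=\End(E)/g\Hom(E,E'),\qquad N(E')=\Hom(E',E)/g\End(E').$$
By Lemma \ref{Bir}(2), for every $m\geqslant1$,
$$\Hom(Q,N[2m])=\ker\big(g^*:N(E)\to N(E')\big)\big/f^*N(E').$$
The class of ${\rm id}_E$ lies in this kernel. If it were in $f^*N(E')$, we would have ${\rm id}_E=hf+gh'$ for some homomorphisms $h$ and $h'$. Both summands have degree divisible by $p$, so they are non-units modulo $p$. This contradicts Lemma \ref{Local}. So $\Hom(Q,N[2m])\neq0$ for all $m\geqslant1$, and Lemma \ref{Bir}(1) shows that $Q$ is not compact.
\end{proof}

{\bf Proof of Theorem \ref{Main}$(b)$.} Let $\cT$ be $\DMe(k;\Fp)$ or $\DM(k;\Fp)$, and suppose that its compact objects have a bounded $t$-structure. With $\pi$ as in (M2), put
$$M=\pi_*(Q\oplus Q'),\qquad G=\pi_*(A\oplus A').$$
By \eqref{per}, there is a triangle $M\to G\to M\to M[1]$. By Lemma \ref{Bir}(2), $M$ is the homotopy colimit of a $G$-Cauchy sequence of compact objects.

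We first show that every compact $C$ satisfies $\Hom(C,M[j])=0$ for $j\ll0$. It suffices to treat the generators, which have the form $C=\rho^*C_0$. The integral motive $M_0=\rho_*M$ is compact and is killed by $p$, so it is a direct summand of $\rho_*\rho^*M_0$. Hence $\Hom(C,M[j])=\Hom(C_0,M_0[j])$ is a direct summand of $\Hom(C,\rho^*M_0[j])$. The last group vanishes for $j\ll0$, since both of its arguments are compact.

Now suppose that $\Hom(C,G[j])=0$ for $j<0$. The triangle gives $\Hom(C,M[j])\simeq\Hom(C,M[j-1])$ for $j<0$, so all these groups vanish. Thus $\fd(M,G)=0$, and $M$ is compact by Theorem \ref{Limit}. By (M1) and (M2), $Q$ is then compact in $\DMe(k';\Fp)$, contrary to Lemma \ref{Noncompact}. $\square$

\subsection{Artin motives and cohomological Mackey functors}

Let $L/k$ be a finite Galois extension with group $\Gamma$. Put $W=\bigoplus_{H\leqslant\Gamma}\Z[\Gamma/H]$ and $\Lambda=\End_{\Z\Gamma}(W)$. Finitely generated right $\Lambda$-modules are the \emph{cohomological Mackey functors} of $\Gamma$. They are the contravariant additive functors $V$ from finitely generated permutation modules to finitely generated abelian groups, and we write $V(H)$ for the value at $\Z[\Gamma/H]$. Induction and restriction of such functors are exact, preserve projectives, and are adjoint on both sides. We need the following result, which completes work of Arnold.

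\begin{Theo}{\rm\cite{BSW}}\label{Gldim}
The ring $\Lambda$ has finite global dimension if and only if every Sylow subgroup of $\Gamma$ is cyclic or a dihedral $2$-group.
\end{Theo}

The next lemma supplies Koszul complexes for an argument of Auslander--Buchsbaum type. Complexes of this kind appear in \cite{BG}, and the finitistic dimension of Mackey functors was first studied by Tambara \cite{Tam}.

\begin{Lem}\label{Koszul}
Let $S$ be a simple $\Lambda$-module, killed by the prime $p$. There is a bounded complex $K_S$ of permutation modules whose cohomology $\Lambda$-modules are finite $p$-groups, such that $H^j(K_S)=0$ for $j<0$ and $S$ embeds in $H^0(K_S)$.
\end{Lem}

\begin{proof}
Choose $H$ minimal with $S(H)\neq0$. Restriction to a proper subgroup followed by transfer is multiplication by the index. So $p$ divides the index of every proper subgroup of $H$, and $H$ is a $p$-group. Let $T$ be the Mackey functor of $H$ with value $\Fp$ at $H$ and value $0$ at all proper subgroups. The restriction of $S$ to $H$ is a nonzero sum of copies of $T$.

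If $H=1$, let $K=(\Z\xrightarrow{p}\Z)$. Otherwise, let $K$ be the tensor product, over the maximal subgroups $H'$ of $H$, of the standard exact complexes
$$0\to\Z\to\Z[H/H']\to\Z[H/H']\to\Z\to0.$$
The factor indexed by $H'$ is contractible on restriction to $H'$. So $K$ is contractible on restriction to every proper subgroup. It is not itself contractible: the Brauer quotient $\Z[\Omega]\mapsto\Fp[\Omega^H]$ is a monoidal additive functor, and it sends each factor to $\Fp\to0\to0\to\Fp$.

In both cases the cohomology Mackey functors of $K$ are not all zero, vanish at proper subgroups, and are killed by $p$. They are therefore sums of copies of $T$. Shift $K$ so that the lowest nonzero one is $H^0(K)$, and put $K_S={\rm Ind}_H^\Gamma K$. A nonzero map ${\rm Res}^\Gamma_HS\to H^0(K)$ is adjoint to a nonzero map $S\to H^0(K_S)$, which is injective since $S$ is simple.
\end{proof}

The assignment $\Z[\Gamma/H]\mapsto\Z_{\rm tr}({\rm Spec}\,L^H)$ is a fully faithful functor from permutation modules to birational sheaves. Applying it to projective resolutions gives a triangle functor
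$$\Phi:\mathscr{D}^-(\text{mod-}\Lambda)\longrightarrow\DMe(k;\Z),$$
which sends bounded complexes of permutation modules to compact objects.

Let $X$ be smooth and connected, and let $H_X\leqslant\Gamma$ be the image of the absolute Galois group of $k(X)$. For a permutation module $P$, the sections of $\Phi(P)$ over $X$ are the invariants $P^{H_X}$. Hence $\Phi$ sends each $\Lambda$-module $V$ to a birational sheaf, with value $V(H_X)$ at $X$. By \eqref{bir} and Lemma \ref{Bir}(2),
\begin{equation}\label{ext}
\Hom(\Phi(V),\Phi(V')[j])={\rm Ext}^j_\Lambda(V,V')
\end{equation}
for finitely generated modules $V$ and $V'$.

\begin{Prop}\label{AB}
Fix a prime $p$, and let $G=\Phi(W)\oplus\bigoplus_S\Phi(K_S)$, where $S$ runs over the finitely many simple $\Lambda$-modules killed by $p$. Then $\fd(\Phi(S),G)=0$ in $\DMe(k;\Z)$ for each of these $S$.
\end{Prop}

\begin{proof}
Let $C$ be compact with $\Hom(C,G[j])=0$ for $j<0$. Consider the integers $j$ such that $\Hom(C,\Phi(V)[j])\neq0$ for some $\Lambda$-module $V$ of $p$-power order. If there are none, we are done. Otherwise, Lemma \ref{Bir}(1) shows that there is a least one, $j_0$, and it is attained by a simple module $S$. By the minimality of $j_0$, both maps in
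$$\Hom(C,\Phi(S)[j_0])\longrightarrow\Hom(C,\Phi(H^0(K_S))[j_0])\longrightarrow\Hom(C,\Phi(K_S)[j_0])$$
are injective. So the last group is nonzero, and $j_0\geqslant0$.
\end{proof}

{\bf Proof of Theorem \ref{Main}$(c)$.} Choose $L/k$ as in the hypothesis, so that $\Lambda$ has infinite global dimension by Theorem \ref{Gldim}. As $\Lambda$ is a finite $\Z$-algebra, its global dimension is the supremum of the projective dimensions of its simple modules. The ring $\Lambda[1/|\Gamma|]$ is hereditary, and only finitely many simple modules are killed by a prime dividing $|\Gamma|$. Hence some simple module $S$ has infinite projective dimension.

Let $p$ kill $S$, and take $G$ as in Proposition \ref{AB}. Resolve $S$ by finitely generated free $\Lambda$-modules. By Lemma \ref{Bir}(2), $\Phi(S)$ is the homotopy colimit of a $G$-Cauchy sequence of compact objects.

If $\DMe\gm(k;\Z)$ had a bounded $t$-structure, then Proposition \ref{AB} and Theorem \ref{Limit} would make $\Phi(S)$ compact. By Lemma \ref{Bir}(1) and \eqref{ext}, there would be an integer $n$ with ${\rm Ext}^j_\Lambda(S,V)=0$ for all $j>n$ and all finitely generated $V$. This contradicts the choice of $S$. $\square$

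\end{document}
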